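\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumitem,tikz}
\usepackage[margin=2cm]{caption}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\St}{St}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newtheorem*{conethm}{Theorem \ref{cone theorem}}
\newtheorem*{leafthm}{Theorem \ref{classification}}
\newtheorem*{minthm}{Theorem \ref{minimal theorem}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}
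\newtheorem*{question*}{Question}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Stable loops and periodic half-leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the cone of homology directions of a transitive pseudo-Anosov flow is generated by the \emph{stable loops} which pass at most once through each face of an associated veering triangulation. This extends a theorem of Landry from fibered faces to all veering triangulations. It follows from an exact classification of stable loops by periodic half-leaves. We also show that Landry's smaller family of minimal stable loops decides whether a veering triangulation is layered, although this family can be empty.
\end{abstract}

\section{Introduction}

In this paper we classify the stable loops of a veering triangulation, and we use them to describe the homology directions of pseudo-Anosov flows which need not be suspensions.

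Let $\phi$ be a transitive pseudo-Anosov flow on a compact oriented 3-manifold $M$. Its \textbf{cone of homology directions} $\C_\phi\subset H_1(M;\R)$ is the smallest closed convex cone containing the classes of its closed orbits. Deleting $\partial M$ and a suitable finite set of closed orbits leaves a manifold $M'$ with a veering triangulation $\tau$. The 2-skeleton of $\tau$ contains the \textbf{stable train track}, which has one switch in each face and one on each edge. A \textbf{stable loop} is a closed curve carried by this track which alternates between large and small branches.

Stable loops were introduced by Landry \cite{Lan23}, who calls one \textbf{minimal} if it passes each switch at most once. His Theorem 4.7 says that the minimal stable loops generate $\C_\phi$ when $\phi$ is the suspension flow of a fibered face, in which case $\tau$ is layered.\footnote{Definitions and numbering from \cite{Lan23} refer to the arXiv version.} Let us call a stable loop \textbf{simple} if it passes through each face at most once. There are finitely many of these. Our main result removes the fibering hypothesis.

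\begin{conethm}[Stable loops]
Let $\phi$ be a transitive pseudo-Anosov flow on a compact oriented 3-manifold, and let $\tau$ be any associated veering triangulation. Then $\C_\phi$ is the convex cone generated by the classes of the simple stable loops of $\tau$. If $\tau$ is edge-orientable, these loops are all minimal.
\end{conethm}

Landry's proof produces one loop for each facet of the fibered cone, by flipping a carried surface upward until it sticks. A nonlayered triangulation may carry no surface at all, so we argue differently. We work with homotopy rather than homology and find every stable loop. A closed orbit is \textbf{twisted} if its stable leaf is a M\"obius band. A \textbf{stable prong} is an annular stable leaf in $M'$ issuing from a deleted orbit or from $\partial M$, and its core is a \textbf{prong curve}.

\begin{leafthm}[Half-leaves]
The following is a complete list, without repetitions, of the primitive stable loops of $\tau$.
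\begin{enumerate}
\item Two for each untwisted closed orbit $\gamma$ in $M'$, both freely homotopic in $M'$ to $\gamma$.
\item One for each twisted closed orbit $\gamma$ in $M'$, freely homotopic in $M'$ to $\gamma^2$.
\item Three for each stable prong, all freely homotopic in $M'$ to its prong curve.
\end{enumerate}
\end{leafthm}

In other words, the nonperipheral primitive stable loops correspond bijectively to the stable half-leaves of closed orbits in $M'$.

The closest earlier work beyond \cite{Lan23} is that of Landry, Minsky and Taylor. They showed that a different family of curves, the cycles of the \emph{flow graph}, generates the cone of closed transversals of any veering triangulation \cite{LMT24}. They also showed that these cycles correspond one-to-one to closed orbits, apart from finitely many exceptional orbits and their multiples \cite[Theorem 6.1]{LMT23}; see also Agol and Tsang \cite{AT24}. The coding in Theorem \ref{classification} has no exceptional orbits. Peripheral stable loops appear in \cite[\S4.5]{Lan23} and \cite[Lemma 3.9]{Lan22}. Our proof reads off the cusps visible on the two sides of a vertical ray in the flow space. This idea is modeled on the staircases of Gu\'eritaud \cite{Gue16} and Schleimer--Segerman \cite{SS24}, and on the best approximations of Delecroix--Ulcigrai \cite{DU15}.

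One would like to replace ``simple'' by ``minimal'' in Theorem \ref{cone theorem}. This is impossible in general, and it already fails for some fibered faces. Nevertheless the minimal stable loops retain a good deal of information, whether or not $\tau$ is layered.

\begin{minthm}[Minimal stable loops]
Let $\tau$ be a veering triangulation of $M'$ associated to $\phi$.
\begin{enumerate}
\item $\tau$ is layered if and only if some class in $H^1(M')$ is positive on every minimal stable loop.
\item If $\tau$ has no minimal stable loop, then $\tau$ is layered and $b_1(M')=1$. This happens for every once-punctured torus bundle whose monodromy has trace less than $-2$.
\item If $\tau$ is layered and has a minimal stable loop, then the minimal stable loops generate $\C_\phi$.
\end{enumerate}
\end{minthm}

Thus \cite[Theorem 4.7]{Lan23} needs a small correction when $b_1(M')=1$, and part 3 gives a new proof of it in every case where it holds. Theorem \ref{minimal theorem} comes from a dimension count in a twisted cochain complex. We have not been able to settle the one remaining case for minimal loops.

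\begin{question*}
Suppose $\tau$ is neither layered nor edge-orientable. Do its minimal stable loops generate $\C_\phi$?
\end{question*}

\section{Preliminaries}

All 3-manifolds are connected and oriented. Homology and cohomology have real coefficients unless we say otherwise.

\subsection{Pseudo-Anosov flows}\label{flows}

Let $M$ be a compact 3-manifold whose boundary is a possibly empty union of tori. Let $\phi$ be a transitive pseudo-Anosov flow on $M$ in the sense of \cite{LMTts}; this includes the suspension flows of \cite{Lan23}. Fix a finite set $\kappa$ of closed orbits in $\intr(M)$ which contains all singular orbits and kills the perfect fits of $\phi$, with $\kappa\cup\partial M\neq\varnothing$. Such sets always exist \cite{LMTts}. For a suspension flow on a hyperbolic manifold the singular orbits suffice. Put
\[
M'=\intr(M)\setminus\kappa,\qquad G=\pi_1(M').
\]
The Agol--Gu\'eritaud construction gives a veering triangulation $\tau$ of $M'$, which we say is \textbf{associated} to $\phi$. Every veering triangulation arises in this way \cite{AT24,Tsa23}.

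Cutting the stable leaf of a closed orbit $\gamma\subset M'$ along $\gamma$ gives two annuli if $\gamma$ is untwisted and one if $\gamma$ is twisted. These annuli, together with the stable prongs, are the \textbf{periodic half-leaves}. We orient their cores by the flow. Thus the core of a periodic half-leaf is homotopic to an untwisted orbit, to the square of a twisted orbit, or to a prong curve. In $M$, each prong curve is homotopic to a positive multiple of a closed orbit in $\kappa\cup\partial M$. Each closed orbit in $\kappa\cup\partial M$ has such a multiple.

\subsection{Review of veering triangulations}

We refer to \cite{Ago11,LMT24} for the definition and recall what we need. The faces of $\tau$ are cooriented. Each tetrahedron has two \textbf{bottom faces}, which meet along its \textbf{bottom edge}, and two \textbf{top faces}. The 2-skeleton is a branched surface, so the faces around an edge $e$ are divided between two \textbf{sides} of $e$. On each side they are stacked in the order given by the coorientation. The two uppermost faces are the bottom faces of the \textbf{tetrahedron above $e$}, which is the only tetrahedron with bottom edge $e$. Hence if $\tau$ has $n$ tetrahedra, it has $n$ edges and $2n$ faces.

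We orient faces using their coorientations. Two faces at $e$ lie on opposite sides of $e$ exactly when they induce opposite orientations on $e$.

The \textbf{dual graph} has a vertex in each tetrahedron and a directed edge crossing each face positively. Its directed cycles are \textbf{dual cycles}. The dual graph is connected and each vertex has two incoming and two outgoing edges, so it is strongly connected. Every closed curve positively transverse to the 2-skeleton is homotopic to a dual cycle.

\begin{theorem}[Landry--Minsky--Taylor {\cite[\S5]{LMT24}}]\label{LMT}
Let $\tau$ be a veering triangulation of $M'$.
\begin{enumerate}
\item $\tau$ is layered if and only if some class in $H^1(M')$ is positive on every dual cycle.
\item A class in $H^1(M')$ is nonnegative on every dual cycle if and only if its Lefschetz dual is carried by the 2-skeleton of $\tau$. The carried classes form the cone over a possibly empty face of the Thurston norm ball.
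\end{enumerate}
\end{theorem}

\subsection{The stable train track}

Let $x$ be a face and let $T(x)$ be the tetrahedron directly above it. The bottom edge of $T(x)$ is the \textbf{large edge} of $x$. The other two edges of $x$ are \textbf{small}; they have opposite veers. We write $\bar x$ for the other bottom face of $T(x)$. So $x$ and $\bar x$ are the only faces with this large edge, and they lie on opposite sides of it.

The stable train track $\St(\tau)$ has a trivalent switch in each face. This switch is joined to the large edge by a large branch and to the small edges by small branches. All branches arriving at an edge meet there in a single switch. Following \cite{Lan23}, we orient a stable loop so that it enters each face along the large branch.

A stable loop leaving $x$ through a small edge $e$ crosses to the other side of $e$. There it must enter the unique face on that side whose large edge is $e$. We call this face the \textbf{successor of $x$ across $e$}. A stable loop is therefore the same thing as a cyclic sequence of faces, each a successor of the previous one. It is \textbf{primitive} if it is not a repetition of a shorter loop, and simple if no face is repeated. It is minimal exactly when it is simple and never contains both $x$ and $\bar x$.

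We use the same language for the lift $\wt\tau$ of $\tau$ to the universal cover. A lift of a stable loop $\lambda$ of length $\ell$ is a sequence $(x_i)_{i\in\Z}$ of faces of $\wt\tau$ with $x_{i+\ell}=gx_i$, where $g\in G$ represents the free homotopy class of $\lambda$.

If $y$ is the successor of $x$ across $e$, then climbing the side of $e$ containing $x$ gives a directed path in the dual graph from $T(x)$ to $T(y)$. This proves the following fact, which was noted in \cite[\S4.5]{Lan23}.

\begin{observation}\label{loop to cycle}
Every stable loop is freely homotopic to a dual cycle.
\end{observation}

\subsection{The flow space}\label{flow space}

The orbits of the lift of $\phi$ to the universal cover of $M'$ form a plane. Let $\PP$ be this plane with one point, called a \textbf{cusp}, added for each end of the universal cover. The stable and unstable foliations induce the \textbf{vertical} and \textbf{horizontal} foliations of $\PP$. The group $G$ acts on $\PP$, preserving both foliations and an orientation. We say $\tau$ is \textbf{edge-orientable} if $G$ also preserves an orientation of the vertical foliation. This is equivalent to transverse orientability of the stable foliation of $\phi$ on $M'$.

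A point of $\PP$ is \textbf{periodic} if it is a cusp or a lift of a closed orbit in $M'$. Any point with nontrivial stabilizer is periodic. A \textbf{periodic ray} is a vertical half-leaf issuing from a periodic point. The $G$-orbits of periodic rays correspond to the periodic half-leaves of Section \ref{flows}.

A \textbf{rectangle} is an embedded copy of $[0,1]^2$ in $\PP$, with no cusp in its interior, on which the two foliations are the product foliations. The images of $\{s\}\times[0,1]$ and $[0,1]\times\{s\}$ are its vertical and horizontal \textbf{sections}. A rectangle $Z'$ \textbf{lies above} $Z$ if each vertical section of $Z'$ contains a vertical section of $Z$, and each horizontal section of $Z$ contains a horizontal section of $Z'$. If the latter containments are proper, we say $Z'$ is \textbf{thinner}.

We use the following standard facts, which concern only the restriction of $\phi$ to $M'$. See \cite[\S4]{LMT23}, and \cite{LMTts,PS26} for general $\kappa$. For suspension flows they follow from the singular flat structure, as in \cite{Gue16}.

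\begin{enumerate}[label=(P\arabic*)]
\item\label{one periodic} No vertical or horizontal segment contains two distinct periodic points. A vertical and a horizontal segment meet at most once.

\item\label{slide} Every increasing union of rectangles lies in a maximal rectangle, and a maximal rectangle contains exactly four cusps, one in the interior of each side. Consequently, a compact vertical segment with no cusp in its interior can be slid horizontally to either side until it first meets a new cusp, and in doing so it sweeps out a rectangle.

\item\label{dictionary} The tetrahedra of $\wt\tau$ correspond to the maximal rectangles, with the four cusps as ideal vertices. The bottom edge joins the cusps on the vertical sides. Two cusps span an edge of $\wt\tau$ exactly when they are opposite corners of a rectangle. The vertices of an oriented face occur counterclockwise around the rectangle. Crossing a face positively leads to a maximal rectangle which lies above, and is thinner than, the previous one.

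\item\label{dynamics} The stabilizer of a periodic ray $\rho$ with initial point $p$ is infinite cyclic. It is generated by an element $g_\rho$ representing the oriented core of the corresponding half-leaf. This element preserves each vertical and each horizontal half-leaf at $p$. It moves every other point of a vertical one away from $p$, and every other point of a horizontal one towards $p$.
\end{enumerate}

We record two elementary consequences.

\begin{lemma}\label{extension}
Let $e$ be an edge of $\wt\tau$, and let $R$ be the maximal rectangle of the tetrahedron above $e$. Then $R$ contains every rectangle $Z$ having one endpoint of $e$ on each vertical side.
\end{lemma}

\begin{proof}
Both $R$ and $Z$ are vertical extensions of the rectangle with the endpoints of $e$ as opposite corners. If $Z$ extended past a horizontal side of $R$, the cusp on that side would lie in the interior of $Z$.
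\end{proof}

\begin{lemma}\label{fixed point}
Let $Z_0,\dots,Z_\ell$ be rectangles, each lying above the previous one, with $Z_\ell=gZ_0$ for some $g\in G$. Then $g$ fixes a point of $Z_0\cap\dots\cap Z_\ell$.
\end{lemma}

\begin{proof}
If $v$ is a vertical section of $Z_0$, then $gv$ contains vertical sections $v_{\ell-1}\supset\dots\supset v_0$ of $Z_{\ell-1},\dots,Z_0$. The assignment $v\mapsto v_0$ is a continuous self-map of a compact interval, so we can choose $v$ with $v_0=v$. Then $v\subset gv$, and $v$ lies in every $Z_i$. In the same way we find a horizontal section $h$ of $Z_0$ with $gh\subset h$. If $p$ is the point $v\cap h$, then both $p$ and $gp$ lie in $gv\cap h$. By \ref{one periodic} they are equal.
\end{proof}

\section{Periodic half-leaves}

\subsection{A rectangle for each face}

Let $x$ be a face of $\wt\tau$, and let $R(x)$ be the maximal rectangle of $T(x)$. We draw $R(x)$ in the plane, respecting orientations, so that the vertex of $x$ not on its large edge lies on the top side. We name the cusps on the left, right, top and bottom sides $W_x$, $E_x$, $N_x$ and $S_x$. So $x$ has vertices $W_x,E_x,N_x$ and large edge $W_xE_x$.

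The drawing singles out an \textbf{upward} direction on the vertical sections of $R(x)$. The drawing for $\bar x$ is obtained by a half turn, so $x$ and $\bar x$ have opposite upward directions. Note that a face is determined by its large edge and its upward direction.

Let $Q(x)$ be the closed subrectangle of $R(x)$ consisting of the points which are no higher than either $W_x$ or $E_x$. See Figure \ref{picture}. The boundary of $Q(x)$ lies in vertical and horizontal segments containing cusps. By \ref{one periodic}, its only periodic points are $S_x$ and the lower of $W_x$ and $E_x$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!25] (0,0) rectangle (5,1.3);
\draw (0,0) rectangle (5,4);
\draw[thick] (0,1.3)--(5,2.3)--(2.1,4)--cycle;
\draw[dotted] (0,2.3)--(5,2.3);
\draw[dashed] (2.1,0)--(2.1,4);
\draw[->] (3,0.6)--(3,4.7) node[right] {$\rho$};
\draw[line width=2pt] (3,2.3)--(3,4);
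\node[right] at (3,3.7) {$J(x)$};
\fill (0,1.3) circle (2pt) node[left] {$W_x$};
\fill (5,2.3) circle (2pt) node[right] {$E_x$};
\fill (2.1,4) circle (2pt) node[above] {$N_x$};
\fill (4,0) circle (2pt) node[below] {$S_x$};
\fill (3,0.6) circle (1.5pt) node[right] {$p$};
\node at (1,0.6) {$Q(x)$};
\end{tikzpicture}
\caption{A face $x$ lying over a ray $\rho$. The dashed line divides $Q(x)$ between the two successors of $x$.}
\label{picture}
\end{figure}

\begin{lemma}\label{markov}
Let $y$ be the successor of $x$ across $W_xN_x$. Then $W_y=W_x$ and $E_y=N_x$, and the upward directions of $x$ and $y$ agree. The rectangle $Q(y)$ lies above $Q(x)$ and is thinner. It meets $Q(x)$ in the vertical sections between $W_x$ and $N_x$. The symmetric statements hold for the successor across $N_xE_x$.
\end{lemma}

\begin{proof}
The rectangle $R(y)$ has $W_x$ and $N_x$ on its vertical sides. By Lemma \ref{extension} it contains the vertical sections of $R(x)$ between these two cusps, so we may draw $R(x)$ and $R(y)$ together, using the upward direction of $x$. The face $x$ orients its edge $W_xN_x$ from $N_x$ to $W_x$. The face $y$ induces the opposite orientation, so by \ref{dictionary} its third vertex is on the top side of $R(y)$. This proves the first assertions.

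The bottom of $Q(y)$ is the bottom of $R(y)$, which is no higher than the bottom of $Q(x)$. The top of $Q(y)$ is at the height of $W_x$, which is no lower than the top of $Q(x)$. The remaining assertions follow.
\end{proof}

\subsection{The faces over a ray}

\begin{definition}
A \textbf{marked ray} is a pair $(\rho,\epsilon)$, where $\rho$ is a periodic ray and $\epsilon\in\{0,W,E\}$. We require $\epsilon=0$ unless the initial point $p$ of $\rho$ is a cusp. A face $x$ \textbf{lies over} $(\rho,\epsilon)$ if
\begin{itemize}
\item $p\in Q(x)$, and $\rho$ leaves $p$ in the upward direction of $R(x)$; and
\item $p=W_x$ if $\epsilon=W$, $p=E_x$ if $\epsilon=E$, and $p$ is neither of these if $\epsilon=0$.
\end{itemize}
\end{definition}

When $\epsilon=0$, the point $p$ is either interior to $Q(x)$ or equal to $S_x$.

\begin{proposition}\label{line}
The faces lying over a marked ray $(\rho,\epsilon)$ form a single sequence $(x_i)_{i\in\Z}$, in which $x_{i+1}$ is the only successor of $x_i$ lying over $(\rho,\epsilon)$. The element $g_\rho$ shifts this sequence forward.
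\end{proposition}

\begin{proof}
Let $p$ be the initial point of $\rho$. By \ref{one periodic}, no vertical or horizontal segment through $p$ contains a cusp other than $p$. Suppose $x$ lies over $(\rho,\epsilon)$. Let $J(x)$ be the set of points of $\rho\cap R(x)$ which are at least as high as both $W_x$ and $E_x$, and strictly lower than $N_x$. This is a nonempty half-open interval in $\rho\setminus\{p\}$.

\medskip
\emph{Step 1. The intervals $J(x)$ partition $\rho\setminus\{p\}$.}
Let $q\in\rho\setminus\{p\}$. Using \ref{slide}, slide the segment $[p,q]$ horizontally until it first meets a cusp other than $p$. Do this to both sides if $\epsilon=0$, only to the right if $\epsilon=W$, and only to the left if $\epsilon=E$. Call the resulting rectangle $Z(q)$. It has one cusp $A$ on its left side and one cusp $B$ on its right side, and it contains no other cusp except possibly $p$.

If $q\in J(x)$, then $Z(q)$ is the part of $R(x)$ between the heights of $p$ and $q$. So $W_x=A$ and $E_x=B$, and there is at most one such $x$.

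Conversely, $A$ and $B$ are at different heights by \ref{one periodic}, so they span an edge. Let $x$ be the face with this large edge whose upward direction is that of $\rho$. By Lemma \ref{extension}, $Z(q)\subset R(x)$. Since $p$ is no higher than $A$ or $B$, the face $x$ lies over $(\rho,\epsilon)$. The cusp $N_x$ is not in $Z(q)$, so it is strictly higher than $q$. Hence $q\in J(x)$.

\medskip
\emph{Step 2. If $x$ lies over $(\rho,\epsilon)$, then so does exactly one successor $y$ of $x$, and $J(y)$ begins where $J(x)$ ends.}
The ray $\rho$ misses $N_x$. So by Lemma \ref{markov} there is exactly one successor $y$ with $p\in Q(y)$, and it lies over $(\rho,\epsilon)$. The higher of $W_y$ and $E_y$ is $N_x$, which gives the claim about intervals.

\medskip
\emph{Step 3. Each face $y$ lying over $(\rho,\epsilon)$ is a successor of another such face.}
Let $q$ be the first point of $J(y)$. By symmetry we may assume $E_y$ is higher than $W_y$, so that $E_y$ is the top right corner of $Z(q)$. Slide the right side of $Z(q)$ further to the right until it meets a new cusp $B$. Together with $Z(q)$, this gives a rectangle with $W_y$ on its left side, $B$ on its right side, $p$ on its bottom side, and $E_y$ in the interior of its top side. As in Step 1, $W_yB$ is the large edge of a face $x$ lying over $(\rho,\epsilon)$, and $R(x)$ contains this rectangle. The cusp $E_y$ is not interior to $R(x)$, so $N_x=E_y$. By Lemma \ref{markov}, $y$ is the successor of $x$ across $W_xN_x$.

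\medskip
By Steps 2 and 3, every interval of the partition has a neighbor on each side. So the faces lying over $(\rho,\epsilon)$ fall into disjoint bi-infinite sequences, and the intervals of each sequence fill an open subset of $\rho\setminus\{p\}$. Since $\rho\setminus\{p\}$ is connected, there is only one sequence. Finally, $g_\rho$ preserves $\rho$ and the orientation of $\PP$, so it permutes these faces and their intervals. By \ref{dynamics} it moves the intervals away from $p$.
\end{proof}

By Proposition \ref{line}, one period of the sequence under $g_\rho$ projects to a stable loop $\lambda(\rho,\epsilon)$ in the free homotopy class of $g_\rho$. This loop depends only on the $G$-orbit of the marked ray.

\subsection{The classification}

\begin{theorem}[Half-leaves]\label{classification}
The following is a complete list, without repetitions, of the primitive stable loops of $\tau$.
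\begin{enumerate}
\item Two for each untwisted closed orbit $\gamma$ in $M'$, both freely homotopic in $M'$ to $\gamma$.
\item One for each twisted closed orbit $\gamma$ in $M'$, freely homotopic in $M'$ to $\gamma^2$.
\item Three for each stable prong, all freely homotopic in $M'$ to its prong curve.
\end{enumerate}
\end{theorem}

\begin{proof}
An untwisted orbit, a twisted orbit and a stable prong account for two, one and three $G$-orbits of marked rays respectively, and $g_\rho$ represents the class named in the statement. So we must show that $(\rho,\epsilon)\mapsto\lambda(\rho,\epsilon)$ induces a bijection from $G$-orbits of marked rays to primitive stable loops.

First we show that the sequence $(x_i)$ of Proposition \ref{line} determines the marked ray. Let $h$ and $v$ be the horizontal and vertical sections of $Q(x_0)$ through $p$. For $k>0$ the rectangle $g_\rho^kQ(x_0)$ lies above $Q(x_0)$, and its horizontal section through $p$ is $g_\rho^kh$. These segments shrink to $p$ by \ref{dynamics}, so $\bigcap_iQ(x_i)\subset v$. Using negative powers, we likewise get $\bigcap_iQ(x_i)\subset h$. Thus
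\[
\bigcap_i Q(x_i)=\{p\}.
\]
The ray $\rho$ is the upward ray from $p$, and $\epsilon$ is determined by the position of $p$ in $Q(x_0)$.

It follows that any element of $G$ preserving the sequence preserves $\rho$, and so is a power of $g_\rho$. Hence $\lambda(\rho,\epsilon)$ is primitive. It also follows that two marked rays give the same loop only if they are in the same $G$-orbit.

Now let $\lambda$ be any primitive stable loop, with a lift $(x_i)$ satisfying $x_{i+\ell}=gx_i$. By Lemma \ref{markov}, each $Q(x_{i+1})$ lies above $Q(x_i)$ and is thinner. So $g\neq1$, and by Lemma \ref{fixed point} it fixes a point $p$ of $Q(x_0)\cap\dots\cap Q(x_\ell)$. Then $p$ is periodic and lies in $Q(x_i)$ for all $i$. The upward directions of consecutive faces agree, so they all determine the same vertical ray $\rho$ from $p$.

Suppose $p=W_{x_i}$ for some $i$. Since $p\in Q(x_{i+1})$, Lemma \ref{markov} shows that $x_{i+1}$ is the successor across $W_{x_i}N_{x_i}$, and so $p=W_{x_{i+1}}$. By induction and periodicity, $p=W_{x_j}$ for all $j$. The same holds with $E$ in place of $W$. Thus in every case there is a single $\epsilon$ such that all the $x_i$ lie over $(\rho,\epsilon)$. By Proposition \ref{line}, $(x_i)$ is the whole sequence of faces over this marked ray. As $\lambda$ is primitive, $\lambda=\lambda(\rho,\epsilon)$.
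\end{proof}

\section{Homology directions and stable loops}

The classification has the following integral consequence.

\begin{proposition}\label{monoid}
The simple stable loops generate the same submonoid of $H_1(M';\Z)$ as do the untwisted closed orbits in $M'$, the squares of the twisted ones, and the prong curves.
\end{proposition}

\begin{proof}
By Theorem \ref{classification}, the second family represents exactly the same classes as the primitive stable loops. If a stable loop visits a face twice, we can cut its cyclic sequence at the two visits to get two shorter stable loops, whose sum is the original 1-cycle. By induction, every stable loop is a sum of simple ones.
\end{proof}

We can now prove our main result.

\begin{theorem}[Stable loops]\label{cone theorem}
Let $\phi$ be a transitive pseudo-Anosov flow on a compact oriented 3-manifold, and let $\tau$ be any associated veering triangulation. Then $\C_\phi$ is the convex cone generated by the classes of the simple stable loops of $\tau$. If $\tau$ is edge-orientable, these loops are all minimal.
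\end{theorem}

\begin{proof}
By Section \ref{flows}, each curve in the second family of Proposition \ref{monoid} is homotopic in $M$ to a positive multiple of a closed orbit, and each closed orbit of $\phi$ has such a multiple. So the closed orbits and the simple stable loops generate the same convex cone in $H_1(M)$. This cone is finitely generated and hence closed, so it equals $\C_\phi$.

Suppose $G$ preserves an orientation of the vertical foliation. Give each face of $\tau$ a sign according to whether its upward direction agrees with this orientation. The sign is constant along a stable loop by Lemma \ref{markov}, while $x$ and $\bar x$ have opposite signs. So no stable loop contains both $x$ and $\bar x$.
\end{proof}

Stable loops also compute the face of the Thurston norm ball determined by $\tau$, whether or not it is fibered.

\begin{corollary}
The simple stable loops and the dual cycles generate the same cone in $H_1(M')$. Its dual cone is the cone of classes carried by $\tau$.
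\end{corollary}

\begin{proof}
By Observation \ref{loop to cycle} and Theorem \ref{LMT}, it suffices to show that the square of a dual cycle is homotopic to a stable loop, since the latter is a sum of simple ones. Lift the cycle to a directed path from a tetrahedron $T$ to $gT$, and let $R$ be the rectangle of $T$. By \ref{dictionary} and Lemma \ref{fixed point}, $gR$ lies above $R$ and is thinner, and $g$ fixes a point $p\in R$. Then $g^2$ preserves the vertical section direction at $p$, so it stabilizes a periodic ray $\rho$ issuing from $p$. Thus $g^2=g_\rho^k$ for some $k$. Since $g^2R$ is thinner than $R$, \ref{dynamics} gives $k>0$. So $g^2$ represents $\lambda(\rho,0)$ traversed $k$ times.
\end{proof}

\section{Minimal stable loops}

\subsection{Punctured torus bundles}

\begin{proposition}\label{torus}
Let $M'$ be a once-punctured torus bundle whose monodromy $A\in\mathrm{SL}_2(\Z)$ has trace less than $-2$. Then its layered veering triangulation has no minimal stable loop.
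\end{proposition}

\begin{proof}
The triangulation is the monodromy triangulation of Floyd and Hatcher \cite{FH82}, which has the following description. Let $\Sigma$ be the strip formed by the Farey triangles crossed by the axis of $A$, with their vertices included. In the infinite cyclic cover of $M'$, the edges of the triangulation correspond bijectively, by slope, to the vertices of $\Sigma$. The three edges of each face are the vertices of a triangle of $\Sigma$. The deck group acts on $\Sigma$ through $A$, and the quotient $\Sigma/A$ is an annulus.

Let $\lambda$ be a stable loop, and let $k$ be its intersection number with the fiber. By Observation \ref{loop to cycle}, $k>0$. Lift $\lambda$ to a sequence of faces $x_0,\dots,x_\ell$ in the cyclic cover, so that $x_\ell$ is the image of $x_0$ under the $k$th power of the deck generator. The vertical foliation of the torus is linear, so it can be oriented. The generator reverses this orientation, because the eigenvalues of $A$ are negative. By Lemma \ref{markov} the upward direction is constant along the sequence. Hence $k$ is even.

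The large edges of $x_0,\dots,x_\ell$ form an edge path in $\Sigma$. It projects to a closed edge path in $\Sigma/A$ which winds $k$ times around the annulus. If $\lambda$ were minimal, this essential closed path would visit no vertex twice, and so would be an embedded circle. An embedded circle winds at most once around an annulus, whereas $k\ge2$.
\end{proof}

\begin{remark}
For the corresponding compact bundles $\C_\phi$ is a ray, so they are counterexamples to \cite[Theorem 4.7]{Lan23} as stated. When $b_1=1$, the proof there uses a stable loop built from a ladderpole. That loop is shown to pass through each face at most once, so it is simple. However, it passes through an edge twice whenever both ends of the edge lie on the ladderpole.
\end{remark}

\subsection{Classes which are positive on minimal loops}

The next argument uses only the combinatorics of $\tau$. We need Gordan's theorem: for a real matrix $D$, either $Dz=0$ for some nonzero vector $z\ge0$, or there is a vector $u$ such that every entry of $D^{\top}u$ is positive.

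\begin{proposition}\label{positivity}
Let $\eta\in H^1(M')$ be a nonzero class which is positive on every minimal stable loop. Then either $\eta$ is positive on every dual cycle, or $\eta$ is negative on every dual cycle.
\end{proposition}

\begin{proof}
Suppose neither conclusion holds. Let $n$ be the number of tetrahedra. There are finitely many minimal stable loops, so we can fix $t\in(0,1)$ such that
\begin{equation}\label{small t}
t^{\eta(\lambda)}<2^{-n}\quad\text{for every minimal stable loop $\lambda$.}
\end{equation}
Define $\chi\colon G\to\R_{>0}$ by $\chi(g)=t^{\eta(g)}$. This homomorphism is nontrivial.

For $k=1,2,3$, let $C^k$ be the space of real simplicial $k$-cochains $c$ on $\wt\tau$ such that $c(g\sigma)=\chi(g)c(\sigma)$ for every oriented $k$-simplex $\sigma$ and every $g\in G$. These spaces have dimensions $n$, $2n$ and $n$, and the coboundary makes them a complex
\[
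C^1\xrightarrow{\ \delta\ }C^2\xrightarrow{\ \delta\ }C^3.
\]
We orient tetrahedra so that $\delta z(T)$ is the sum of $z$ over the top faces of $T$ minus the sum over its bottom faces.

\medskip
\emph{Step 1. The kernel $K$ of $\delta\colon C^2\to C^3$ has dimension $n$, and it contains a nonzero cochain $z$ which is nonnegative on every face.}
The dual space of $C^3$ consists of the functions $u$ on the tetrahedra of $\wt\tau$ with $u(gT)=\chi(g)^{-1}u(T)$. Writing $T_-(x)$ for the tetrahedron directly below a face $x$, we have
\[
\langle u,\delta z\rangle=\sum_x z(x)\bigl(u(T_-(x))-u(T(x))\bigr),
\]
where $x$ runs over one lift of each face of $\tau$. If $u$ annihilates the image of $\delta$, then $u$ is constant, and so it vanishes because $\chi$ is nontrivial. Hence $\delta$ is onto and $\dim K=n$.

If there is no $z$ as claimed, Gordan's theorem gives a $u$ which, after changing its sign, strictly increases along every edge of the lifted dual graph. The sign of $u$ is $G$-invariant and the dual graph is strongly connected. So if $u\ge0$ somewhere, then $u>0$ everywhere; otherwise $u<0$ everywhere. For a dual cycle which lifts to a path from $T$ to $gT$, we have $\chi(g)^{-1}u(T)>u(T)$. Thus $\eta$ is positive on all dual cycles in the first case and negative on all of them in the second. This contradicts our assumption.

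\medskip
\emph{Step 2. There is a nonzero $c\in C^1$ with $\delta c\le0$ on every face.}
The spaces $C^1$ and $K$ have the same dimension. So either $\delta\colon C^1\to K$ has a nonzero element $c$ in its kernel, or it is onto and we can solve $\delta c=-z$.

\medskip
\emph{Step 3. The cochain $c$ yields a minimal stable loop.}
For a face $x$ of $\wt\tau$, let $c[x]$ be the value of $c$ on the large edge of $x$, oriented as part of $\partial x$. Faces on opposite sides of an edge orient it oppositely. So if $y$ and $y'$ are the successors of $x$, then
\[
c[\bar x]=-c[x]\qquad\text{and}\qquad c[x]-c[y]-c[y']=\delta c(x)\le0.
\]
Let $U=\{x\mid c[x]>0\}$. This set is $G$-invariant. By the first relation it is nonempty and never contains both $x$ and $\bar x$, so $U/G$ has at most $n$ elements. By the second relation, each $x\in U$ has a successor $f(x)\in U$ with $c[f(x)]\ge c[x]/2$. We choose $f$ to be $G$-equivariant.

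The induced self-map of $U/G$ has a periodic orbit, of some length $\ell\le n$. This orbit is a minimal stable loop $\lambda$. For a lift $x$ of one of its faces we have $f^\ell(x)=gx$, where $g$ represents $\lambda$. Therefore
\[
t^{\eta(\lambda)}=\frac{c[gx]}{c[x]}\ge2^{-\ell}\ge2^{-n},
\]
which contradicts \eqref{small t}.
\end{proof}

\subsection{Layeredness and the minimal cone}

\begin{theorem}[Minimal stable loops]\label{minimal theorem}
Let $\tau$ be a veering triangulation of $M'$ associated to $\phi$.
\begin{enumerate}
\item $\tau$ is layered if and only if some class in $H^1(M')$ is positive on every minimal stable loop.
\item If $\tau$ has no minimal stable loop, then $\tau$ is layered and $b_1(M')=1$. This happens for every once-punctured torus bundle whose monodromy has trace less than $-2$.
\item If $\tau$ is layered and has a minimal stable loop, then the minimal stable loops generate $\C_\phi$.
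\end{enumerate}
\end{theorem}

\begin{proof}
We begin with part 2. Since $M'$ has a torus end, $b_1(M')\ge1$. If there is no minimal stable loop, Proposition \ref{positivity} applies to every nonzero class $\eta$. Then one of $\pm\eta$ is positive on all dual cycles, so $\tau$ is layered by Theorem \ref{LMT}. Moreover, no nonzero class vanishes on any given dual cycle, which forces $b_1(M')=1$. The examples are those of Proposition \ref{torus}.

For part 1, suppose $\tau$ is layered. Some class is then positive on all dual cycles, and hence on all stable loops by Observation \ref{loop to cycle}. Conversely, suppose $\eta$ is positive on all minimal stable loops. By part 2 we may assume that there is at least one, so $\eta\ne0$. Then $\tau$ is layered by Proposition \ref{positivity} and Theorem \ref{LMT}.

For part 3, let $\xi\in H^1(M')$ be positive on all dual cycles, and let $\eta\in H^1(M')$ be nonnegative on all minimal stable loops. For $s>0$, the class $\eta+s\xi$ is positive on all minimal stable loops. There is at least one of these, so by Observation \ref{loop to cycle} the class is positive on some dual cycle. By Proposition \ref{positivity} it is positive on every dual cycle, and therefore on every stable loop. Letting $s\to0$, we see that $\eta$ is nonnegative on every stable loop. A finitely generated cone equals its double dual, so the cone generated by the minimal stable loops in $H_1(M')$ contains all stable loops. Its image in $H_1(M)$ is $\C_\phi$ by Theorem \ref{cone theorem}.
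\end{proof}

Applying Gordan's theorem to part 1 gives a finite certificate of nonlayeredness.

\begin{corollary}
A veering triangulation of $M'$ fails to be layered if and only if some nonempty sum of minimal stable loops, with repetitions allowed, is zero in $H_1(M')$.
\end{corollary}

\end{document}
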